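\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[A short proof of stability of 2D rarefaction waves]{A short proof of the stability of non-self-similar rarefaction waves for the two-dimensional viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t+uu_x+uu_y=\Delta u$ with data that increase from one constant state to another across a curve $y=\varphi(x)$. Huang, Qiu, Wang and Yang showed that the solution converges uniformly to a non-self-similar rarefaction wave, at the rate $t^{-1/8+\epsilon}\ln^3t$. We give a short proof of their theorem, with the rate $t^{-1/6}$ and under weaker assumptions.

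The proof compares the solution with a planar inviscid wave along lines parallel to the convection. Up to a small source, the squared $L^2$ distance on these lines is a subsolution of the one-dimensional heat equation, and Oleinik's inequality turns the resulting bound into a pointwise one. No viscous profile and no approximation of the curve are needed. An appendix improves the rate to $t^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper concerns the large time behavior of the 2D viscous Burgers equation
\begin{equation}\label{eq}
u_t+uu_x+uu_y=u_{xx}+u_{yy},\qquad u(0,x,y)=u_0(x,y),
\end{equation}
when $u_0$ passes from a constant $u_-$ to a constant $u_+>u_-$ across a curve $y=\varphi(x)$. We assume that
\begin{equation}\label{curve}
\varphi\in C^1(\R),\qquad 1-\varphi'(x)>d_0>0\quad\text{for all }x\in\R .
\end{equation}
The relation
\begin{equation}\label{Z}
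y-Z-\varphi(x-Z)=0
\end{equation}
then defines a function $Z(x,y)$ on $\R^2$. The inviscid equation, with data $u_-$ below the curve and $u_+$ above it, is solved by the non-self-similar rarefaction wave of Yang \cite{Yang},
\begin{equation}\label{uR}
u^R(t,x,y)=R\Big(\frac{Z(x,y)}{t}\Big),\qquad
R(z):=\begin{cases}u_-,&z<u_-,\\ z,&u_-\le z\le u_+,\\ u_+,&z>u_+.\end{cases}
\end{equation}
At $t=0$, $u^R$ stands for the piecewise constant data. The initial perturbation is measured from $w_0(Z)$, where
\begin{equation}\label{w0}
w_0(\eta):=\frac{u_++u_-}{2}+\frac{u_+-u_-}{\pi}\arctan\eta .
\end{equation}

The stability theory of 1D rarefaction waves starts with Il'in and Oleinik \cite{IO}, and decay rates for the Burgers equation were found by Hattori and Nishihara \cite{HN}. For planar waves in several dimensions, stability is due to Xin \cite{Xin}. Rates were obtained by Ito \cite{Ito}, by Nishikawa and Nishihara \cite{NN}, and by Kawashima, Nishibata and Nishikawa \cite{KNN}. The curved wave \eqref{uR} was treated by Huang, Qiu, Wang and Yang \cite[Theorem 1.1]{HQWY}. In addition to \eqref{curve}, they assume that $\varphi$ is $C^2$ and differs from an affine function by an $H^1$ function on each half-line. For $u_0-w_0(Z)\in H^1\cap L^\infty$ they prove
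\begin{equation}\label{old}
\norm{u(t)-u^R(t)}_{L^\infty(\R^2)}\le C_\epsilon(1+t)^{-\frac18+\epsilon}\ln^3(3+t),\qquad t\ge0,\quad\epsilon>0 .
\end{equation}
Their proof, the only one we know of, replaces the curve by a mollified polyline and straightens it. It then constructs a viscous profile for the resulting variable-coefficient equation, and carries out time-weighted $L^p$ estimates for the profile, the perturbation and their derivatives.

These steps serve to control errors that would otherwise not be integrable over the plane. We avoid the difficulty by working on lines. In the variables $s=\frac{x+y}{2}$, $r=\frac{x-y}{2}$, convection acts only in $s$, and the curve is a Lipschitz graph $s=h(r)$. To estimate $u$ on one line $r=r_0$, we subtract the \emph{planar} inviscid wave that is centered at $s=h(r_0)$, and call the difference $\phi$. Two facts then suffice.

First, $\int\phi^2\,ds$ is a subsolution of the heat equation in $(t,r)$, up to a source of size $(1+t)^{-1}$. The curve enters only through the initial value, where it contributes $O(|r-r_0|)$. Hence $\int\phi^2\,ds=O(\sqrt t)$ on the chosen line.

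Second, $\phi_s\le1/t$. Hence $|\phi|^3\le\frac3t\int\phi^2\,ds=O(t^{-1/2})$ on that line.

The ingredients are classical. The bound $u_s\le 1/t$ is Oleinik's \cite{Ol}, and the $L^2$ comparison with a Lipschitz inviscid solution is the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. The closest idea is that of Escobedo, V\'azquez and Zuazua \cite{EVZ}. To prove decay of integrable solutions, they combine a one-sided bound in the direction of convection with the heat equation satisfied by the integral of the solution in that direction. Phan and Stefanov \cite{PS} also use Oleinik's bound to pass from an integral estimate to a uniform one, for 1D fractional rarefaction waves. Our contribution is to apply the scheme of \cite{EVZ} to the relative entropy with respect to a planar wave chosen separately for each line. It gives the following result.

\begin{Thm}\label{mt}
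Let $\varphi$ satisfy \eqref{curve}, and let $g:=u_0-w_0(Z)\in L^2(\R^2)\cap L^\infty(\R^2)$. Then \eqref{eq} has a unique global bounded solution $u$. It is smooth for $t>0$, and
\begin{equation}\label{rate}
\norm{u(t)-u^R(t)}_{L^\infty(\R^2)}\le C(1+t)^{-\frac16},\qquad t\ge0,
\end{equation}
where $C$ depends only on $d_0$, $u_\pm$, $\norm{g}_{L^2}$ and $\norm{g}_{L^\infty}$.
\end{Thm}

\begin{Rem}
Theorem \ref{mt} contains \cite[Theorem 1.1]{HQWY}: the hypotheses are weaker, and \eqref{rate} implies \eqref{old}. Any solution that satisfies \eqref{old} is bounded, so the uniqueness assertion is covered as well. As in \cite{HQWY}, neither $u_+-u_-$ nor $g$ has to be small.
\end{Rem}

\begin{Rem}
One further argument replaces the exponent $\frac16$ by $\frac12$, which is the rate known for 1D waves \cite{HN}. This is Proposition \ref{half}. It plays no part in the proof of Theorem \ref{mt}.
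\end{Rem}

Section 2 collects three elementary lemmas and rotates the coordinates. Section 3 proves Theorem \ref{mt}. The Appendix contains the improved rate.

\section{Preliminaries and the reformulation of the problem}

Throughout, $C$ denotes constants with the dependence stated in Theorem \ref{mt}, and
\[
\delta:=u_+-u_-,\qquad M:=\max\{|u_-|,|u_+|\}+\norm{g}_{L^\infty}.
\]

\subsection{Preliminary lemmas}
By a bounded solution of \eqref{eq} we mean a distributional solution that is bounded on finite time intervals and tends to $u_0$ in $L^1_{\rm loc}$ as $t\to0$. The only result we quote is the classical well-posedness of viscous conservation laws with bounded data; see for instance \cite[Chapter III]{Ho}.

\begin{Lem}\label{wp}
For each $u_0\in L^\infty(\R^2)$, \eqref{eq} has a unique global bounded solution $u$, and $\operatorname{ess\,inf}u_0\le u\le\operatorname{ess\,sup}u_0$. The solution is smooth for $t>0$, and each of its derivatives is bounded on $\{t\ge\tau\}$ for every $\tau>0$. Ordered data give ordered solutions, and Lipschitz data give solutions that are continuous up to $t=0$.
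\end{Lem}

Recall the reason. Since $\norm{\nabla e^{t\Delta}}_{L^\infty\to L^\infty}\lesssim t^{-1/2}$, Duhamel's formula is a contraction in $L^\infty$ on a time interval that depends only on $\norm{u_0}_{L^\infty}$. Parabolic regularity and the maximum principle give the rest. The last sentence of the lemma is used only in the Appendix.

We shall use the maximum principle in the following form.

\begin{Lem}\label{mp}
Let $0\le\tau<T$, and let $q$ be bounded and continuous on $[\tau,T]\times\R^n$, with $q(\tau,\cdot)\le0$. Suppose that on the set $\{q>0,\ t>\tau\}$ the function $q$ is $C^{1,2}$ and satisfies $q_t+\beta\cdot\nabla q\le\frac12\Delta q$, with $\beta$ bounded. Then $q\le0$.
\end{Lem}

\begin{proof}
Otherwise, for $K=\sup|\beta|+n$ and small $\epsilon>0$, the function $q(t,z)-\epsilon\big(Kt+\sqrt{1+|z|^2}\big)$ attains a positive maximum. At that point $q>0$, $t>\tau$, $q_t\ge\epsilon K$, $|\nabla q|\le\epsilon$ and $\Delta q\le\epsilon n$. This contradicts the differential inequality.
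\end{proof}

\begin{Lem}\label{interp}
If $f\in L^2(\R)$ is Lipschitz and $f'\le1/t$ for some $t>0$, then $\norm{f}_{L^\infty}^3\le\frac3t\norm{f}_{L^2}^2$.
\end{Lem}

\begin{proof}
For $a<b$ we have $f^3(b)-f^3(a)=3\int_a^bf^2f'\le\frac3t\norm{f}_{L^2}^2$. Let $a\to-\infty$, or $b\to+\infty$, along a sequence on which $f\to0$.
\end{proof}

\subsection{The reformulation of the problem}\label{reform}
Put $s=\frac{x+y}2$ and $r=\frac{x-y}2$. Then $\partial_x+\partial_y=\partial_s$, and \eqref{eq} becomes
\begin{equation}\label{eqs}
u_t+uu_s=\tfrac12(u_{ss}+u_{rr}).
\end{equation}
From now on $\nabla$ and $\Delta$ refer to $(s,r)$. By \eqref{curve}, the map $a\mapsto a-\varphi(a)$ is a bijection of $\R$ whose inverse $G$ is Lipschitz with constant $1/d_0$. Equation \eqref{Z} says that $x-Z=G(x-y)$. Therefore
\begin{equation}\label{h}
Z=s-h(r),\qquad h(r):=G(2r)-r,\qquad |h'|\le\ell:=1+2/d_0 .
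\end{equation}

We have to estimate $u-u^R$ on every line $r=r_0$. The translation $(s,r)\mapsto(s-h(r_0),r-r_0)$ preserves \eqref{eqs}, the bound $|h'|\le \ell$ and the norms of $g$. It is thus enough to work \emph{on the line $r=0$, assuming $h(0)=0$}. In this case
\begin{equation}\label{normal}
u_0(s,r)=w_0(s-h(r))+g(s,r),\qquad |h(r)|\le\ell|r|,\qquad u^R(t,s,0)=R(s/t).
\end{equation}

\begin{Lem}[Oleinik's inequality]\label{ole}
Every bounded solution of \eqref{eqs} satisfies $u_s\le1/t$.
\end{Lem}

\begin{proof}
Fix $\tau>0$ and let $q=(t-\tau)u_s-1$. Differentiating \eqref{eqs} in $s$ gives
\[
q_t+uq_s-\tfrac12\Delta q=u_s-(t-\tau)u_s^2=-u_sq .
\]
For $t>\tau$, the right side is negative wherever $q>0$. Since $q(\tau)=-1$, Lemma \ref{mp} gives $q\le0$. Now let $\tau\to0$.
\end{proof}

\section{The proof of Theorem \ref{mt}}

Lemma \ref{wp} provides the solution $u$, with $|u|\le M$. Only \eqref{rate} remains to be proved.

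\subsection{The planar wave and the estimate for the perturbation}
Set
\[
U(t,s):=R\Big(\frac{s}{1+t}\Big),\qquad \phi:=u-U .
\]
The function $U$ is Lipschitz and $|U|\le M$. Off the two lines $s=u_\pm(1+t)$ it is smooth, and
\begin{equation}\label{U}
U_t+UU_s=0,\qquad U_s\ge0,\qquad \int_\R U_s^2\,ds=\frac{\delta}{1+t}.
\end{equation}

\begin{Prop}\label{line}
For $t\ge1$ we have $\int_\R\phi^2(t,s,0)\,ds\le C\sqrt t$.
\end{Prop}

\begin{proof}
\textbf{Step 1. The energy on a line.} By \eqref{eqs} and \eqref{U},
\[
\phi_t+\phi\phi_s+(U\phi)_s=\tfrac12(u_{ss}+\phi_{rr}).
\]
Multiply by $2\phi$ and put $b=\frac23u+\frac13U$, so that $|b|\le M$. This gives
\begin{equation}\label{id}
(\phi^2)_t-\tfrac12(\phi^2)_{rr}+(b\phi^2-\phi u_s)_s
=-U_s\phi^2-\phi_r^2-\phi_su_s\le U_su_s-u_s^2 .
\end{equation}
We do not yet know that $\phi^2$ is integrable in $s$, so we use a weight. For $\mu>0$ let
\[
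\chi(s)=e^{-\mu|s|},\qquad m(t,r)=\int_\R\chi\,\phi^2\,ds .
\]
By Lemma \ref{wp} and dominated convergence, $m$ is bounded, and it is $C^{1,2}$ for $t>0$. Integrate \eqref{id} against $\chi$, and use $|\chi'|\le\mu\chi$ and \eqref{U}:
\begin{equation}\label{sub}
\begin{aligned}
m_t-\tfrac12m_{rr}
&\le\mu Mm+\int_\R\chi\Big[(\mu|\phi|+U_s)|u_s|-u_s^2\Big]ds\\
&\le\mu Mm+\frac12\int_\R\chi\,(\mu^2\phi^2+U_s^2)\,ds
\ \le\ \lambda m+\frac{\delta}{2(1+t)},
\end{aligned}
\end{equation}
where $\lambda=\mu M+\frac12\mu^2$.

\smallskip
\noindent\textbf{Step 2. Comparison with the heat equation.} Let $\Gamma_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$. By \eqref{sub} and Lemma \ref{mp}, for $0<\tau<t$,
\[
e^{-\lambda t}m(t,\cdot)\le\Gamma_{t-\tau}*m(\tau,\cdot)+\tfrac\delta2\ln(1+t).
\]
Evaluate at $r=0$ and let $\tau\to0$, using that $\phi$ is bounded and $\phi(\tau)\to\phi(0)$ in $L^1_{\rm loc}$. Then let $\mu\to0$. By monotone convergence,
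\begin{equation}\label{key}
\int_\R\phi^2(t,s,0)\,ds\le\int_\R\Gamma_t(r)\int_\R\phi^2(0,s,r)\,ds\,dr+\frac\delta2\ln(1+t).
\end{equation}

\smallskip
\noindent\textbf{Step 3. The initial data.} By \eqref{normal},
\[
\phi(0,s,r)=g(s,r)+(w_0-R)(s-h(r))+\big[R(s-h(r))-R(s)\big].
\]
Here $w_0-R\in L^2(\R)$, because it is bounded and is $O(1/|\eta|)$ as $|\eta|\to\infty$. The bracket is at most $\delta$ in absolute value, and its $L^1$ norm in $s$ is $\delta|h(r)|\le\delta\ell|r|$. Hence
\[
\int_\R\phi^2(0,s,r)\,ds\le3\int_\R g^2(s,r)\,ds+C(1+|r|).
\]
Insert this in \eqref{key}. Since $\Gamma_t\le t^{-1/2}$ and $\int\Gamma_t(r)|r|\,dr\le\sqrt t$, for $t\ge1$ we get
\[
\int_\R\phi^2(t,s,0)\,ds\le3t^{-1/2}\norm{g}_{L^2}^2+C(1+\sqrt t)+\frac\delta2\ln(1+t)\le C\sqrt t .\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{mt}}
For $t\le1$, \eqref{rate} follows from $|u-u^R|\le2M$. Let $t\ge1$. Lemma \ref{ole} and \eqref{U} give $\phi_s=u_s-U_s\le1/t$. By Lemma \ref{interp} and Proposition \ref{line},
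\[
|\phi(t,s,0)|^3\le\frac3t\cdot C\sqrt t\le Ct^{-1/2}.
\]
Moreover $|R(\frac s{1+t})-R(\frac st)|\le M/t$. Indeed, the two arguments differ by at most $M/t$ if $|s|\le M(1+t)$, and otherwise the two values of $R$ coincide. Therefore
\[
|u(t,s,0)-u^R(t,s,0)|\le Ct^{-1/6}+M/t\qquad\text{for all }s\in\R .
\]
By Subsection \ref{reform}, the same bound holds on every line $r=r_0$. This proves \eqref{rate}. \qed

\section{Appendix}

Here we improve the rate by comparing $u$ with a monotone viscous solution, as is customary for planar waves \cite{Xin}. That solution is estimated by a barrier, in the tradition of \cite{IO}. The barrier is modeled on the singular steady state $-1/s$ of \eqref{eqs}.

\begin{Prop}\label{half}
Under the assumptions of Theorem \ref{mt}, $\norm{u(t)-u^R(t)}_{L^\infty(\R^2)}\le Ct^{-1/2}$ for all $t>0$.
\end{Prop}

\begin{proof}
We again work on $r=0$ and assume \eqref{normal}. Let $v$ be the bounded solution of \eqref{eqs} with data $w_0(s-h(r))$. By Lemma \ref{wp}, $v$ is continuous up to $t=0$ and $u_-\le v\le u_+$. Comparing $v$ with its translates in $s$ gives $v_s\ge0$.

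\smallskip
\noindent\textbf{Step 1. The estimate of $u-v$.} For $\psi=u-v$ and $b=\frac23u+\frac13v$, the analogue of \eqref{id} is
\[
(\psi^2)_t-\tfrac12(\psi^2)_{rr}+(b\psi^2-\psi\psi_s)_s=-v_s\psi^2-\psi_r^2-\psi_s^2\le-\psi_s^2 .
\]
Thus $m=\int\chi\psi^2\,ds$ satisfies $m_t-\frac12m_{rr}\le\lambda m$, which is \eqref{sub} without the source. As in \eqref{key},
\[
\int_\R\psi^2(t,s,0)\,ds\le\iint_{\R^2}\Gamma_t(r)\,g^2\,ds\,dr\le Ct^{-1/2}.
\]
Since $\psi_s\le u_s\le1/t$, Lemma \ref{interp} gives $|\psi(t,s,0)|\le Ct^{-1/2}$.

\smallskip
\noindent\textbf{Step 2. A barrier for $v$.} Let $k\ge u_-$ and $c=1+\ell^2+\delta$, and define
\[
\rho=\sqrt{r^2+t},\qquad D=kt-s-\ell\rho,\qquad V=k+\frac cD\quad\text{on }\{D>0\}.
\]
For $t>0$ we have $V_s>0$, $|\nabla D|^2\le1+\ell^2$ and $D_t+VD_s-\frac12\Delta D=-\frac cD-\frac{\ell r^2}{2\rho^3}$. Hence
\[
V_t+VV_s-\tfrac12\Delta V=\frac{c\,\ell r^2}{2\rho^3D^2}+\frac{c}{D^3}\big(c-|\nabla D|^2\big)\ge0 .
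\]
At $t=0$ we have $s-h(r)\le-D$, so on $\{D>0\}$
\[
v\le w_0(-D)=u_-+\frac\delta\pi\arctan\frac1D\le V .
\]
Let $q=(v-V)_+$ on $\{D>0\}$, and $q=0$ elsewhere. This function is bounded, vanishes at $t=0$, and is continuous because $V\to+\infty$ as $D\to0^+$. Where $q>0$ it satisfies $q_t+vq_s-\frac12\Delta q\le-V_sq\le0$. By Lemma \ref{mp}, $v\le V$ on $\{D>0\}$.

\smallskip
\noindent\textbf{Step 3. The estimate of $v-u^R$.} Given $t>0$ and $s\in\R$, choose $k=\max\{u_-,s/t\}+(\ell+1)t^{-1/2}$. Then $D(t,s,0)\ge\sqrt t$. Step 2 and the bound $v\le u_+$ give
\[
v(t,s,0)\le R(s/t)+(\ell+1+c)\,t^{-1/2}.
\]
The function $-v(t,-s,r)$ solves the same problem with $(u_-,u_+,h)$ replaced by $(-u_+,-u_-,-h)$. Applied to it, the last inequality gives the matching lower bound for $v$. Together with Step 1, this proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

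\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{EVZ} M. Escobedo, J. L. V\'azquez and E. Zuazua, A diffusion-convection equation in several space dimensions, \emph{Indiana Univ. Math. J.} 42 (1993), 1413--1440.

\bibitem{HN} Y. Hattori and K. Nishihara, A note on the stability of the rarefaction wave of the Burgers equation, \emph{Japan J. Indust. Appl. Math.} 8 (1991), 85--96.

\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, Berlin, 1997.

\bibitem{HQWY} F. Huang, G. Qiu, Y. Wang and X. Yang, Nonlinear asymptotic stability of non-self-similar rarefaction wave for two-dimensional viscous Burgers equation, arXiv:2412.20957.

\bibitem{IO} A. M. Il'in and O. A. Oleinik, Asymptotic behavior of solutions of the Cauchy problem for some quasilinear equations for large values of the time, \emph{Mat. Sb.} 51 (1960), 191--216.

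\bibitem{Ito} K. Ito, Asymptotic decay toward the planar rarefaction waves of solutions for viscous conservation laws in several space dimensions, \emph{Math. Models Methods Appl. Sci.} 6 (1996), 315--338.

\bibitem{KNN} S. Kawashima, S. Nishibata and M. Nishikawa, $L^p$ energy method for multi-dimensional viscous conservation laws and application to the stability of planar waves, \emph{J. Hyperbolic Differ. Equ.} 1 (2004), 581--603.

\bibitem{NN} M. Nishikawa and K. Nishihara, Asymptotics toward the planar rarefaction wave for viscous conservation law in two space dimensions, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1203--1215.

\bibitem{Ol} O. A. Oleinik, Discontinuous solutions of non-linear differential equations, \emph{Uspekhi Mat. Nauk} 12 (1957), no. 3, 3--73.

\bibitem{PS} T. Phan and A. Stefanov, Optimal decay exponents for fractional Burgers rarefaction waves, arXiv:2610.42125.

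\bibitem{Xin} Z. Xin, Asymptotic stability of planar rarefaction waves for viscous conservation laws in several dimensions, \emph{Trans. Amer. Math. Soc.} 319 (1990), 805--820.

\bibitem{Yang} X. Yang, Multi-dimensional Riemann problem of scalar conservation law, \emph{Acta Math. Sci.} 19 (1999), 190--200.

\end{thebibliography}

\end{document}
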